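\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper, hmarginratio={1:1}, vmarginratio={1:1}, textwidth=16cm, textheight=22.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tribranched surfaces from ideal points]
{A short construction of essential tribranched surfaces from ideal points of character varieties}
\author{Claude}
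\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara and Kitayama proved that an ideal point of a curve in the $\SL_n$-character variety of a $3$-manifold gives an essential tribranched surface, provided that $n=3$ or the manifold has boundary. We give a short proof of their theorem. An explicit formula for lattices replaces the contractibility of the Bruhat--Tits building. The resulting surface is then made essential by ordinary compressions and by discarding components, with no surgery on maps and none along the branch curves.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Culler and Shalen~\cite{CS} discovered that curves in the $\SL_2(\C)$-character variety of a $3$-manifold detect essential surfaces. An ideal point of such a curve makes the fundamental group act on a tree, and a technique of Stallings and Waldhausen turns the action into a surface; see~\cite{Shalen} for a survey. Hara and Kitayama~\cite{HK} extended the theory to $\SL_n(\C)$. There the tree becomes a Bruhat--Tits building and the surface becomes an \emph{essential tribranched surface}, which may have curves along which three sheets meet. Friedl, Kitayama and Nagel later showed that every connected essential surface is detected in this way for some~$n$~\cite{FKN2}. They also used open books to find essential tribranched surfaces in all closed orientable $3$-manifolds whose fundamental group has rank at least four~\cite{FKN1}. Those surfaces are not related to an ideal point, and as far as we know the argument in~\cite{HK} has remained the only proof of its main theorem. The purpose of this article is to give a shorter and more elementary one.

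Throughout, $M$ is a compact, connected, irreducible, orientable $3$-manifold, $\pi$ is its fundamental group, and $\wt M$ is its universal cover. An ideal point of a curve in the $\SL_n(\C)$-character variety $X_n(M)$, together with a lift to the representation variety, determines an action of $\pi$ on a building~$\B$ (see Section~\ref{ssc:ideal}). Let $\cY$ be the graph in the $2$-skeleton $\B^{(2)}$ which joins the barycentre of each triangle to the midpoints of its edges. As in~\cite{HK}, the ideal point \emph{gives} a tribranched surface $\Sigma$ if $\Sigma=f^{-1}(\cY/\pi)$ for some map $f\colon M\to\B/\pi$.

\begin{thm*}[Theorem~\ref{thm:main}]
Suppose that $n=3$, or that $n>3$ and $\partial M\neq\emptyset$. Then every ideal point of an affine curve in $X_n(M)$ gives an essential tribranched surface in $M$. The map $f$ can be chosen to be induced by a $\pi$-equivariant piecewise-linear map $\wt M\to\B^{(2)}$.
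\end{thm*}

The last sentence is not part of the statement in~\cite{HK}, but equivariance is what ties the surface to the action, so we prove it as well.

Our strategy is to work with \emph{labelled surfaces}. These are tribranched surfaces whose complementary regions in $\wt M$ are labelled equivariantly by vertices of $\B$, neighbouring regions having adjacent labels. We show that labelled surfaces exist, that each of them is given by the ideal point, and that one of least complexity is essential. This simplifies the proof of~\cite{HK} in three places.

Firstly, we need nothing about $\B$ beyond its definition. In~\cite{HK} an equivariant map is built skeleton by skeleton from the theorem of Bruhat and Tits~\cite{BT} that Euclidean buildings are contractible. We obtain one by iterating the rule
\[
L_\sigma=\bigcap_{p\in\sigma}L_p+t\sum_{p\in\sigma}L_p ,
\]
which assigns a lattice to the barycentre of a simplex $\sigma$ in terms of the lattices at its vertices. Secondly, we never modify a map. In~\cite{HK} each surgery requires the map to be reconstructed, cell by cell, over a ball or a collar. Here a surgery only changes labels, and $f$ is written down once, at the end. Thirdly, the surgery of~\cite{HK} which removes a branch circle is not needed. Once the sheets are incompressible, a branch circle bounding a disc sheet lies on a component made of three discs, and irreducibility puts that component in a ball. A single integer then serves as the complexity.

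Several ingredients are borrowed. The trace argument of Lemma~\ref{lem:nontrivial}, the use of a spine when $n>3$, and the plan of compressing until a complexity is minimal are those of~\cite{CS,HK}. Sums and intersections of lattices are a familiar tool in the study of $\B$: compare Quillen's treatment of the building in~\cite{Grayson}, the notions of convexity in~\cite{JSY}, and the Helly property in~\cite{Haettel}. Apart from elementary piecewise-linear topology~\cite{RS} and algebraic geometry, we quote only the loop theorem and Procesi's theorem on traces, both of which \cite{HK} also uses.

Section~\ref{sc:TBS} recalls the definition of essential tribranched surfaces. In Section~\ref{sc:BT} we describe the building and construct equivariant maps into it. The main theorem is proved in Section~\ref{sc:construction}. Section~\ref{sc:boundary}, which is independent of that proof, shows that the equivariant statement fails without the assumption on the boundary.

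\tableofcontents

\section{Preliminaries on tribranched surfaces}\label{sc:TBS}

In this section we recall the definitions of~\cite[Section~2.1]{HK} and the one theorem of $3$-manifold topology that we need. We work in the piecewise-linear category. For $Z\subset M$ we write $\wt Z$ for its preimage in $\wt M$.

Let $Y\subset\C$ be the union of the three rays from $0$ through the cube roots of unity. Borrowing a term from~\cite{FKN1}, we call a compact subpolyhedron $\Sigma\subset M$ \emph{pre-tribranched} if $(M,\Sigma)$ is locally homeomorphic to $(\C\times[0,\infty),\,Y\times[0,\infty))$. The points corresponding to $\{0\}\times[0,\infty)$ are the \emph{branch points}; they form a properly embedded $1$-manifold $C(\Sigma)$. Locally $\Sigma$ has three \emph{sides} at a branch point and two at any other of its points. Removing a small regular neighbourhood of $C(\Sigma)$ from $\Sigma$ leaves a surface $S(\Sigma)$, and removing one of $\Sigma$ from $M$ leaves a $3$-manifold $M(\Sigma)$.

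\begin{defn}[Essential tribranched surfaces]
A pre-tribranched $\Sigma$ is a \emph{tribranched surface} if
\begin{enumerate}[label=(TBS\arabic*), leftmargin=5.5em]
\item a regular neighbourhood of $C(\Sigma)$ in $\Sigma$ is homeomorphic to $Y\times C(\Sigma)$;
\item $S(\Sigma)$ is orientable.
\end{enumerate}
It is \emph{essential} if in addition
\begin{enumerate}[label=(ETBS\arabic*), leftmargin=5.5em]
\item $\pi_1(N)\to\pi$ is not onto for any component $N$ of $M(\Sigma)$;
\item the maps $\pi_1(C)\to\pi_1(S)$ and $\pi_1(S)\to\pi_1(N)$ are injective for all incident components $C$, $S$, $N$ of $C(\Sigma)$, $S(\Sigma)$, $M(\Sigma)$;
\item no component of $\Sigma$ lies in a $3$-ball or in a collar of $\partial M$.
\end{enumerate}
\end{defn}

The ball in (ETBS3) is understood to lie in the interior of $M$, since in~\cite{HK} ordinary essential surfaces, such as meridian discs, are essential in this sense. Our proof is unchanged if the ball is allowed to meet $\partial M$ in a disc.

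\begin{thm}[Loop theorem, {\cite[Theorem~4.2]{Hempel}}]\label{thm:loop}
Let $S$ be a connected surface in the boundary of a $3$-manifold $N$. If $\pi_1(S)\to\pi_1(N)$ is not injective, then $N$ contains a properly embedded disc whose boundary lies in the interior of $S$ and is not null-homotopic in $S$.
\end{thm}

\section{The Bruhat--Tits building of the special linear group}\label{sc:BT}

We first describe the building in terms of lattices, and then construct equivariant simplicial maps into it by barycentric subdivision.

\subsection{Lattices and types}

Let $F$ be a field with a discrete valuation $w$, valuation ring $\cO$ and uniformiser $t$, so that $w(t)=1$. A \emph{lattice} is a finitely generated $\cO$-submodule spanning $F^n$; it is free of rank $n$. For any lattices $L$, $L'$ we have $t^mL\subset L'$ when $m$ is large, and $L+L'$ and $L\cap L'$ are lattices.

The vertices of the \emph{building} $\B$ are the classes $[L]=\{t^kL\mid k\in\Z\}$. Two vertices are \emph{adjacent} if they have representatives with $tL\subsetneq L'\subsetneq L$, and the simplices of $\B$ are the finite sets of pairwise adjacent vertices. The group $\SL_n(F)$ acts simplicially on $\B$.

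The \emph{type} of the vertex $[g\cO^n]$, where $g\in\mathrm{GL}_n(F)$, is the class of $w(\det g)$ in $\Z/n\Z$. It is invariant under $\SL_n(F)$. Adjacent vertices have different types, because $L/L'$ has length strictly between $0$ and $n$ when $tL\subsetneq L'\subsetneq L$. In particular $\dim\B\leq n-1$.

\subsection{Equivariant maps by subdivision}

Fix a homomorphism $\pi\to\SL_n(F)$.

\begin{lem}\label{lem:subdivide}
Let $X$ be a finite connected simplicial complex with fundamental group $\pi$ and universal cover $\wt X$. After finitely many barycentric subdivisions there is a $\pi$-equivariant simplicial map $\wt X\to\B$.
\end{lem}

\begin{proof}
As $\pi$ acts freely on $\wt X$, we may assign a lattice $L_p$ to each vertex $p$ equivariantly. There are finitely many orbits of edges, so for some $m\geq1$
\begin{equation}\label{eq:m}
t^mL_p\subset L_q\quad\text{whenever $p$ and $q$ lie in a common simplex.}
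\end{equation}
To the barycentre of a simplex $\sigma$ we assign, again equivariantly, the lattice
\[
L_\sigma=I_\sigma+tJ_\sigma,\qquad\text{where}\quad I_\sigma=\bigcap_{p\in\sigma}L_p,\quad J_\sigma=\sum_{p\in\sigma}L_p .
\]
If $\sigma\subset\tau$, then $I_\tau\subset L_\sigma\subset J_\tau$, and $t^mJ_\tau\subset I_\tau$ by~\eqref{eq:m}. Hence
\[
tL_\sigma\subset tJ_\tau\subset L_\tau,\qquad
t^{m-1}L_\tau\subset I_\tau+t^mJ_\tau=I_\tau\subset L_\sigma .
\]
If $m\geq2$, this shows that the barycentric subdivision satisfies~\eqref{eq:m} with $m-1$ in place of $m$, and we repeat the construction. If $m=1$, it reads $tL_\sigma\subset L_\tau\subset L_\sigma$. Then $[L_\sigma]$ and $[L_\tau]$ are equal or adjacent, so $\sigma\mapsto[L_\sigma]$ is a simplicial map on the barycentric subdivision.
\end{proof}

\section{Construction of essential tribranched surfaces}\label{sc:construction}

In Section~\ref{ssc:ideal} we recall how an ideal point yields an action on $\B$ with no fixed vertex. Section~\ref{ssc:labelled} introduces labelled surfaces, and in Section~\ref{ssc:least} we show that one of least complexity is essential.

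\subsection{The action associated to an ideal point}\label{ssc:ideal}

The character variety $X_n(M)$ is the affine quotient of $R_n(M)=\operatorname{Hom}(\pi,\SL_n(\C))$ by conjugation. We use the following fact; see also~\cite{LM}.

\begin{thm}[Procesi, {\cite[Theorem~1.3]{Procesi}}]\label{thm:Procesi}
The coordinate ring of $X_n(M)$ is generated by the trace functions $I_\gamma\colon[\rho]\mapsto\tr\rho(\gamma)$, $\gamma\in\pi$.
\end{thm}

An \emph{ideal point} of an affine curve $\mathcal C\subset X_n(M)$ is a point $\hat x$ of its smooth projective model at which some regular function on $\mathcal C$ has a pole. As in~\cite{CS,HK}, choose an affine curve $\mathcal D\subset R_n(M)$ which maps non-constantly to $\mathcal C$, and a point $\hat y$ over $\hat x$ on the smooth projective model of $\mathcal D$. Any such choice will do. Let $F=\C(\mathcal D)$, and let $w$ be the order of vanishing at $\hat y$. The matrix entries of the representations in $\mathcal D$ are functions on $\mathcal D$, so they define a homomorphism $\rho\colon\pi\to\SL_n(F)$. Through it $\pi$ acts on $\B$, and we fix this action for the rest of the section.

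\begin{lem}\label{lem:nontrivial}
No vertex of $\B$ is fixed by $\pi$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Procesi} some $I_\gamma$ has a pole at $\hat x$, so $\tr\rho(\gamma)\notin\cO$. If $\rho(\gamma)L=t^kL$ for a lattice $L$, then $k=0$ because $\det\rho(\gamma)=1$. The matrix of $\rho(\gamma)$ in a basis of $L$ then has entries in $\cO$, a contradiction.
\end{proof}

\subsection{Labelled surfaces}\label{ssc:labelled}

\begin{defn}[Labelled surfaces]
A \emph{labelled surface} is a pre-tribranched $\Sigma\subset M$ together with a locally constant $\pi$-equivariant map from $\wt M\setminus\wt\Sigma$ to the vertices of $\B$, such that the two sides of each non-branch point of $\wt\Sigma$ have adjacent labels.
\end{defn}

The three labels at a branch point are then pairwise adjacent, so they span a triangle of~$\B$.

\begin{prop}\label{prop:exists}
If $n=3$ or $\partial M\neq\emptyset$, then a labelled surface exists.
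\end{prop}

\begin{proof}
For a suitable triangulation of $M$ there is an equivariant simplicial map $g\colon\wt M\to\B^{(2)}$. Indeed, if $n=3$ then $\B=\B^{(2)}$ and we apply Lemma~\ref{lem:subdivide} to $M$. If $\partial M\neq\emptyset$, then $M$ collapses onto a complex $X$ of dimension at most two. We apply Lemma~\ref{lem:subdivide} to $X$ and compose with the lift of a simplicial approximation to the retraction $M\to X$.

Consider the cell decomposition dual to the triangulation. Let $\wt\Sigma$ be the union of the $2$-cells dual to those edges whose ends have different images under $g$. Away from $\wt\Sigma$, label the $3$-cell dual to a vertex $p$ by $g(p)$. All of this is equivariant, and the labels on the two sides of a $2$-cell of $\wt\Sigma$ are adjacent.

It remains to check the local model, which is clear inside a dual $2$-cell. Along the $1$-cell dual to a triangle, none, two or all of the three incident $2$-cells belong to $\wt\Sigma$. These two cases include all points of the boundary. Finally, $g$ takes at most three values on the vertices of a tetrahedron, so it partitions them as $4$, $3+1$, $2+2$ or $2+1+1$. Near the barycentre, $\wt\Sigma$ is accordingly empty, the cone on a circle (in the second and third cases), or the cone on a theta graph in the $2$-sphere. The last cone is a copy of $Y\times\R$ in $\C\times\R$.
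\end{proof}

For a labelled surface $\Sigma$, we call the closures of the components of $\Sigma\setminus C(\Sigma)$ its \emph{sectors}, and the closures of the components of $M\setminus\Sigma$ its \emph{blocks}. Since $\pi$ preserves types, the labels give each block a type, and \emph{the sides at any point of $\Sigma$ have distinct types}. So a block occupies at most one side at each point, and is a compact $3$-manifold. Likewise, each sector separates a constant pair of types, and the three sheets at a branch point separate different pairs. So the sectors are compact surfaces, and each component of $C(\Sigma)$ lies in the boundary of three distinct sectors, any two of which lie in the boundary of a common block. Up to collars, the sectors and the blocks are the components of $S(\Sigma)$ and $M(\Sigma)$.

\begin{prop}\label{prop:labelled}
A labelled surface $\Sigma$ satisfies \textup{(TBS1)}, \textup{(TBS2)} and \textup{(ETBS1)}. Moreover $\wt\Sigma=\tilde f^{-1}(\cY)$ for some equivariant piecewise-linear map $\tilde f\colon\wt M\to\B^{(2)}$.
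\end{prop}

\begin{proof}
The types distinguish the three sheets along a component of $C(\Sigma)$. The monodromy of the $Y$-bundle around a branch circle therefore does not permute them, which gives (TBS1). A sector lies in the boundary of a block, which is orientable, so (TBS2) holds. If the fundamental group of a component of $M\setminus\Sigma$ mapped onto $\pi$, its preimage in $\wt M$ would be connected and $\pi$-invariant. Its label would be fixed by $\pi$, contrary to Lemma~\ref{lem:nontrivial}. This proves (ETBS1).

Triangulate $M$ with $\Sigma$ as a subcomplex. For a simplex $\sigma$ of $\wt M$, let $\Delta(\sigma)$ be the set of labels of the interiors of the tetrahedra containing $\sigma$. These are the labels seen near an interior point of $\sigma$. So $\Delta(\sigma)$ is a simplex of $\B^{(2)}$, and it has positive dimension if and only if $\sigma\subset\wt\Sigma$. Since $\Delta$ reverses inclusions, sending the barycentre of $\sigma$ to that of $\Delta(\sigma)$ defines an equivariant simplicial map $\tilde f$ between the barycentric subdivisions. In these subdivisions, $\cY$ is the full subcomplex spanned by the barycentres of the simplices of positive dimension, and $\wt\Sigma$ is the full subcomplex spanned by the barycentres of its own simplices. Hence $\tilde f^{-1}(\cY)=\wt\Sigma$.
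\end{proof}

\subsection{Labelled surfaces of least complexity}\label{ssc:least}

The \emph{complexity} of a labelled surface is
\[
c(\Sigma)=\sum_S 3^{\,2-\chi(S)},
\]
where $S$ runs over the sectors. Each term is a positive integer.

\begin{lem}[Compressing a sector]\label{lem:compress}
Let $S$ be a sector of a labelled surface $\Sigma$, lying in the boundary of a block $N$. If $\pi_1(S)\to\pi_1(N)$ is not injective, then there is a labelled surface of smaller complexity.
\end{lem}

\begin{proof}
Take a disc $D$ as in Theorem~\ref{thm:loop}. Thicken it to a ball $B=D\times[-1,1]\subset N$ which meets $\partial N$ exactly in an annulus $A=\partial D\times[-1,1]$ in the interior of $S$. Put
\[
\Sigma'=(\Sigma\setminus A)\cup(D\times\{\pm1\}).
\]
Each lift of $B$ has a label $u$ in its interior and an adjacent label $v$ just across the lift of $A$. Relabel this lift of $B$ by $v$. The rule is equivariant, and the two new discs separate $u$ from $v$. Thus $\Sigma'$ is a labelled surface.

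Only the sector $S$ has changed. Either it has become one sector of Euler characteristic $\chi(S)+2$, or it has become two sectors with $\chi(S_1)+\chi(S_2)=\chi(S)+2$. In the second case neither is a sphere, because $\partial D$ bounds no disc in $S$; so $\chi(S_i)\leq1$ for both $i$, and therefore $\chi(S_i)\geq\chi(S)+1$ for both $i$. In either case the contribution of $S$ to the complexity is multiplied by at most $2/3$.
\end{proof}

\begin{lem}[Discarding a component]\label{lem:discard}
If a component $\Sigma_0$ of a labelled surface $\Sigma$ lies in a $3$-ball or in a collar of $\partial M$, then there is a labelled surface of smaller complexity.
\end{lem}

\begin{proof}
The complement of the ball or collar is connected, and its fundamental group maps onto $\pi$. Let $U$ be the component of $M\setminus\Sigma_0$ containing it; then $\wt U$ is connected. Put $\Sigma'=\Sigma\cap U$, which is a union of components of $\Sigma$ other than $\Sigma_0$. The open sets $\wt U$ and $\wt M\setminus\wt{\Sigma'}$ cover $\wt M$, and their intersection is $\wt U\setminus\wt\Sigma$. Since $\wt M$ is simply connected and $\wt U$ is connected, the reduced Mayer--Vietoris sequence shows that the inclusion
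\[
\wt U\setminus\wt\Sigma\hookrightarrow\wt M\setminus\wt{\Sigma'}
\]
induces a bijection on components. The labels on $\wt U\setminus\wt\Sigma$ therefore extend uniquely, hence equivariantly, to a locally constant map on $\wt M\setminus\wt{\Sigma'}$. Nothing has changed near $\wt{\Sigma'}\subset\wt U$, so $\Sigma'$ is a labelled surface. Its sectors form a proper subset of those of $\Sigma$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Suppose that $n=3$, or that $n>3$ and $\partial M\neq\emptyset$. Then every ideal point of an affine curve in $X_n(M)$ gives an essential tribranched surface in $M$. The map $f$ can be chosen to be induced by a $\pi$-equivariant piecewise-linear map $\wt M\to\B^{(2)}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:exists} there is a labelled surface $\Sigma$ of least complexity. By Proposition~\ref{prop:labelled} it is a tribranched surface satisfying (ETBS1), and $\Sigma=f^{-1}(\cY/\pi)$ for the map $f$ induced by $\tilde f$. It satisfies (ETBS3) by Lemma~\ref{lem:discard}, and all the maps $\pi_1(S)\to\pi_1(N)$ in (ETBS2) are injective by Lemma~\ref{lem:compress}.

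Suppose that $\pi_1(C)\to\pi_1(S)$ is not injective for a component $C$ of $C(\Sigma)$ and a sector $S\supset C$. Then $C$ is a circle and $S$ is a disc bounded by it. Let $S'$ be either of the other two sectors along $C$, and let $N$ be the block between $S$ and $S'$. The circle $C$ is null-homotopic in $S\subset N$, hence in $S'$ by the injectivity just proved. So $S'$ is a disc too. The three discs bounded by $C$ form a component of $\Sigma$ in the interior of $M$. Its regular neighbourhood $W$ is simply connected and is bounded by three spheres, each of which bounds a ball since $M$ is irreducible. By (ETBS3) none of these balls contains $W$. Then $M$ is obtained from $W$ by capping off its boundary with the three balls, so $\pi$ is trivial. This contradicts Lemma~\ref{lem:nontrivial}, and (ETBS2) follows.
\end{proof}

\section{The assumption on the boundary}\label{sc:boundary}

The hypothesis that $n=3$ or $\partial M\neq\emptyset$ was used only to obtain an equivariant map $\wt M\to\B^{(2)}$ in Proposition~\ref{prop:exists}. We close by showing that such a map need not exist otherwise.

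\begin{exmp}
Let $M$ be the $3$-torus and $n=4$. Let $\mathcal D$ consist of the representations
\[
\Z^3\ni(a,b,c)\longmapsto\operatorname{diag}(t^a,t^b,t^c,t^{-a-b-c}),\qquad t\in\C^\times .
\]
The trace of $(1,0,0)$ is $t+2+t^{-1}$, so $t=0$ lies over an ideal point of a curve in $X_4(M)$. For a lattice $L$ in $\C(t)^4$, let $h_i(L)$ be the least valuation of the $i$-th coordinate of a vector of $L$. Extending $(h_1,\dots,h_4)$ affinely over simplices gives a map
\[
h\colon\B\longrightarrow E=\R^4/\R(1,1,1,1).
\]
It is equivariant for the action of $\Z^3$ on $E$ by the translations $(a,b,c,-a-b-c)$, and $E/\Z^3$ is a $3$-torus. The vertices of $\B$ have only countably many images, so $h(\B^{(2)})$ lies in a countable union of planes. An equivariant map $\wt M\to\B^{(2)}$ would thus induce a map $M\to E/\Z^3$ which is not surjective but is an isomorphism on fundamental groups. This is impossible, since a map of tori inducing an isomorphism on fundamental groups has degree $\pm1$.
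\end{exmp}

Hara and Kitayama ask in~\cite[Section~6]{HK} whether their theorem holds for closed $M$ when $n>3$. Their definition allows an arbitrary map $M\to\B/\pi$, so the example does not settle the question as posed. It does show that a positive answer cannot come from equivariant maps into the $2$-skeleton.

\end{document}
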